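\documentclass[a4paper,11pt]{article}
\usepackage{cite}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\D}{{\cal D}}
\newcommand{\Db}{\overline{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\U}{{\cal U}}
\newcommand{\Lag}{{\cal L}}
\newcommand{\ex}{\text{e}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\intD}{\int {\rm d}^4\theta\,E\,}
\newcommand{\intF}{\int {\rm d}^2\Theta\,2{\cal E}\,}

\title{\bf Liberated ${\cal N}=1$ Supergravity without Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liberated supergravity adds an arbitrary function to the scalar potential of
four-dimensional ${\cal N}=1$ supergravity through a coupling that is singular on part
of field space. We show that the singularity can be removed without adding fields.
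We construct a K\"ahler-Weyl invariant term, polynomial in the covariant derivatives of
the usual superfields, for which the auxiliary field equations have a smooth branch at
all values of the physical fields. On this branch the Lagrangian is, to all orders in
the fermions, that of standard supergravity in a unitary gauge with an arbitrary addition
to the potential. The supersymmetric vacua of the undeformed model survive on another
branch. A second non-singular action has only one branch, breaks supersymmetry on every
solution, and also leaves the sigma-model metric and the gravitino mass arbitrary.
\end{abstract}

\tableofcontents

\section{Introduction}

In two-derivative ${\cal N}=1$ supergravity the scalar potential is fixed by the K\"ahler
potential, the superpotential and the gauging. This restriction disappears when
supersymmetry is realized non-linearly, since a Lagrangian written in unitary gauge can be
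made invariant by dressing it with a goldstino (see for example \cite{DGS}). It is harder
to relax it while keeping the ordinary multiplets and their off-shell transformations.
The new Fayet--Iliopoulos terms \cite{CFTV,ACIK} showed that this is possible. Farakos,
Kehagias and Riotto \cite{FKR} then found a coupling whose only effect on the bosonic
sector is
\begin{equation}
\label{pot}
{\cal V}={\cal V}_\text{SUGRA}+\U(A,\ov A)\,,
\end{equation}
with $\U$ an arbitrary real function of the scalars. They called the theory liberated
supergravity. Related couplings were given in \cite{AKK,Jang}.

These constructions divide by a superfield. The term of \cite{FKR} diverges where
supersymmetry is restored, unless $\U$ is tuned to vanish there. Its denominator also
vanishes at finite spatial gradients of the scalars, even when the auxiliary fields are
non-zero. Jang and Porrati \cite{JP1,JP2} used the resulting inverse powers in the
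fermionic couplings to derive strong bounds on $\U$. The denominators can be traded for a
nilpotent multiplet and Lagrange multiplier superfields \cite{FKVW,FKR}, but this enlarges
the off-shell field content.

Non-singular higher-derivative terms also deform the potential
\cite{CFG,KLO,FK,Ciupke}. They produce new solutions of the auxiliary field equations, on
which supersymmetry may be broken \cite{CFG,FFKP}. However, they change the derivative
terms as well. The closest work to ours is that of Koehn, Lehners and Ovrut \cite{KLO},
who found a branch with a potential and no superpotential. The ordinary kinetic term
cancels on that branch, and the way of recovering it suggested in \cite{KLO} uses a
coefficient that is singular in the gradients. The same cancellation is discussed in
\cite{NS} and, for vector multiplets, in \cite{Fujimori}. To our knowledge, no
non-singular action for the ordinary multiplets has been shown to give an exactly
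two-derivative bosonic sector with the potential \eqref{pot}.

In this work we construct such actions. The pole of \cite{FKR} arises because $\U$ is
added at every value of the auxiliary fields, including those at which the supersymmetry
variation of the goldstino degenerates. It is enough to add $\U$ at the on-shell value,
and this value can be moved. We arrange that it stays away from the degenerate
configurations for all values of the scalars and their gradients.

We obtain three results. First, for any K\"ahler potential and superpotential on a domain
of $\mathbb C^k$ and any smooth $\U$, a polynomial addition to standard supergravity has a
global branch with the potential \eqref{pot}. The undeformed model need not break
supersymmetry, and we find the Lagrangian on the branch in closed form, including all
fermionic terms. Second, if the K\"ahler term is dropped and a strictly positive
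denominator is allowed, the auxiliary field equations can be made to have exactly one
solution, with the scalar metric and the gravitino mass arbitrary too. Third, for one
multiplet and within the class of couplings we use, both of these changes are necessary
for uniqueness. All our statements are classical.

Section 2 collects the facts we need about chiral models and the term of \cite{FKR}.
Section 3 contains the polynomial theory and its gaugings, and section 4 the action with
a single branch. Section 5 treats one chiral superfield, and we conclude in section 6.

\section{Chiral models and the original term}

We use old-minimal supergravity in the conventions of \cite{WB}, with $M_P=1$. The
supergravity multiplet is $(e_m^{\ a},\psi_m,M,b_a)$, and the chiral superfields $\Phi^I$,
$I=1,\dots,k$, have components $(A^I,\chi^I,F^I)$. A vertical bar denotes the lowest
component. The matter fermions transform as
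\begin{equation}
\label{dchi}
\delta\chi^I_\alpha=-\sqrt2\left(F^I\xi_\alpha
+i\sigma^a_{\alpha\dot\alpha}\ov\xi^{\dot\alpha}\hat D_aA^I\right),
\end{equation}
and the supercovariant derivatives are
\begin{equation}
\label{hatD}
\begin{aligned}
\hat D_aA^I&=\D_a\Phi^I|=\p_aA^I-\tfrac1{\sqrt2}\psi_a\chi^I\,,\\
\hat D_a\chi^I_\alpha&=\tfrac1{\sqrt2}\D_a\D_\alpha\Phi^I|
=D_a\chi^I_\alpha-\tfrac1{\sqrt2}\left(F^I\psi_{a\alpha}
+i\sigma^b_{\alpha\dot\alpha}\ov\psi_a^{\,\dot\alpha}\hat D_bA^I\right).
\end{aligned}
\end{equation}
The standard Lagrangian is
\begin{equation}
\label{L0}
\Lag_0=-3\intD\ex^{-K/3}+\left(\intF W+\text{c.c.}\right),
\end{equation}
where for a real superfield $\Omega$
\begin{equation}
\label{measure}
\intD\Omega=-\frac18\intF(\Db^2-8{\cal R})\,\Omega+\text{c.c.}
\end{equation}
We write $g_{I\ov J}=K_{I\ov J}$ and $D_IW=W_I+K_IW$. Until section 4 the metric
$g_{I\ov J}$ is positive definite.

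A K\"ahler-Weyl transformation with chiral parameter $\Sigma(\Phi)$ acts as
\begin{equation}
\label{KW}
\begin{gathered}
K\to K+6\Sigma+6\ov\Sigma\,,\qquad W\to\ex^{-6\Sigma}W\,,\qquad
E\to\ex^{2\Sigma+2\ov\Sigma}E\,,\\
\D_\alpha\to\ex^{\Sigma-2\ov\Sigma}(\D_\alpha+\dots)\,,\qquad
\Db^2-8{\cal R}\to(\Db^2-8{\cal R})\,\ex^{-4\Sigma+2\ov\Sigma}\,,
\end{gathered}
\end{equation}
where the dots are proportional to a Lorentz generator and the last rule applies on
scalars. It leaves \eqref{L0} invariant.

The Lagrangian \eqref{L0} is quadratic in the auxiliary fields \cite{WB}. Completing the
squares, before any Weyl rescaling, gives
\begin{equation}
\label{squares}
e^{-1}\Lag_0=e^{-1}\Lag_\text{SUGRA}
+\ex^{-K/3}\left(g_{I\ov J}f^I\ov f^{\ov J}-\tfrac13|N|^2+\tfrac13B^aB_a\right).
\end{equation}
Here $\Lag_\text{SUGRA}$ is the complete on-shell Lagrangian of standard supergravity.
The fields $B_a$ and $N$ differ from $b_a$ and $M+K_{\ov J}\ov F^{\ov J}$ by terms free of
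auxiliary fields, and
\begin{equation}
\label{f}
f^I=F^I+\ex^{K/3}g^{\ov JI}D_{\ov J}\ov W
-\tfrac12g^{\ov JI}K_{\ov JLP}\,\chi^L\chi^P+\tfrac13K_L\,\chi^L\chi^I\,.
\end{equation}
We will need $f^I$ as a superfield. The appropriate combination of the chiral superspace
field equations of \eqref{L0} is
\begin{equation}
\label{Y}
{\cal Y}_I=D_IW-\tfrac14(\Db^2-8{\cal R})\left(\ex^{-K/3}K_I\right)
+\tfrac14K_I(\Db^2-8{\cal R})\,\ex^{-K/3}\,.
\end{equation}
Expanding the derivatives gives ${\cal Y}_I|=\ex^{-K/3}g_{I\ov J}\ov f^{\ov J}$, including
the fermions. Under \eqref{KW} the chiral shift of $K_I$ cancels between the last two
terms, so that ${\cal Y}_I\to\ex^{-6\Sigma}{\cal Y}_I$.

The term introduced in \cite{FKR} is
\begin{equation}
\label{FKRterm}
-16\intD\ex^{-2K/3}\,
\frac{{\cal W}^2\,\ov{\cal W}^2}{\D^2{\cal W}^2\,\Db^2\ov{\cal W}^2}\;\U\,,
\qquad {\cal W}_\alpha=-\tfrac14(\Db^2-8{\cal R})\D_\alpha K\,.
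\end{equation}
For one multiplet the bosonic part of its denominator is built from
\begin{equation}
\label{pole}
\D^2{\cal W}^2|=-16\,K_{A\ov A}^2
\left(|F|^4-2|F|^2\,\p^aA\,\p_a\ov A+|\p^aA\,\p_aA|^2\right).
\end{equation}
For a real spacelike gradient the bracket equals $(|F|^2-\p^aA\,\p_aA)^2$. The on-shell
value of $F$ in that theory depends on $A$ alone. Hence at every value of $A$ there is a
gradient at which the integrand of \eqref{FKRterm} is undefined.

\section{Polynomial liberated supergravity}

We first define the new term and state what it gives. We then reduce it to components
and eliminate the auxiliary fields. Vector multiplets are included at the end of the
section.

\subsection{The new term}

Let $n_I(A,\ov A)$ be a smooth covector field of unit length which transforms like
$\ex^{K/2}D_IW$,
\begin{equation}
\label{n}
g^{\ov JI}n_I\ov n_{\ov J}=1\,,\qquad n_I\to\ex^{-3\Sigma+3\ov\Sigma}\,n_I\,.
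\end{equation}
Under the hypothesis of \cite{FKR}, namely $D_IW\ne0$, one can take the unit covector
along $D_IW$, and no new data are needed. If the scalars range over a domain of
$\mathbb C^k$, one can instead take $n_I=\delta_I^1/(g^{\ov11})^{1/2}$ in one K\"ahler
frame and use \eqref{n} in the others. This second choice is available for every $W$.

From $n_I$ we form the spinor superfield
\begin{equation}
\label{Xi}
\Xi_\alpha=\tfrac12\,\ex^{K/6}\,n_I\,\D_\alpha\Phi^I
\end{equation}
and its descendants
\begin{equation}
\label{blocks}
\begin{gathered}
\F=-\tfrac12\D^\alpha\Xi_\alpha\equiv y+iu\,,\qquad
\sigma^a_{\alpha\dot\alpha}v_a=i\Db_{\dot\alpha}\Xi_\alpha\,,\qquad X=v^a\ov v_a\,,\\
\Delta=\tfrac1{32}\left(\D^2\Db^2+\Db^2\D^2\right)\left(\Xi^2\,\ov\Xi^2\right),
\end{gathered}
\end{equation}
with $y$ and $u$ real. We also define the real superfields
\begin{equation}
\label{ws}
w=\text{Re}\left(\ex^{K/2}\,\ov n_{\ov J}\,g^{\ov JI}{\cal Y}_I\right),\qquad
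\rho=1+X^2\,,\qquad s=(y-\rho)\,\Delta\,.
\end{equation}
In component formulas the same letters stand for the lowest components. For any smooth,
real, K\"ahler invariant function $\U(\Phi,\ov\Phi)$, the new term is
\begin{equation}
\label{LPOL}
\boxed{\;
\Lag_\text{POL}=\intD\ex^{-2K/3}\,\Xi^2\,\ov\Xi^2\,(y-\rho)
\left[(1-s)^2-(3-3s+s^2)(\U+w^2)\right].\;}
\end{equation}
The integrand is a polynomial in the covariant derivatives of $\Phi^I$ and
$\ov\Phi^{\ov J}$, with coefficients that are smooth functions of these superfields. It is
therefore defined on every off-shell configuration. The supersymmetry transformations are
the standard ones.

Our result is the following. The auxiliary field equations of $\Lag_0+\Lag_\text{POL}$
have a non-degenerate solution that is defined and smooth for all values of the physical
fields and their derivatives. We call it the liberated branch. On it the gauge
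$n_I\chi^I=0$ can always be reached, and the Einstein frame Lagrangian is exactly
\begin{equation}
\label{result}
\boxed{\;
\Lag=\Lag_\text{SUGRA}\Big|_{n_I\chi^I=0}-e\,\U(A,\ov A)\,.\;}
\end{equation}

Before proving this, we check K\"ahler-Weyl invariance. From \eqref{KW} and \eqref{n} we
have $\Xi_\alpha\to\ex^{-\Sigma+2\ov\Sigma}\,\Xi_\alpha$, so the product
$E\,\ex^{-2K/3}\,\Xi^2\ov\Xi^2$ is invariant. This product annihilates any term with an
undifferentiated $\Xi$ or $\ov\Xi$. Up to such terms, $\D_\beta\Xi_\alpha$ is invariant and
$\Db_{\dot\beta}\Xi_\alpha$ is multiplied by the phase $\ex^{-3\Sigma+3\ov\Sigma}$. The
phases cancel in $X$. They also cancel in $\Delta$, each surviving term of which contains
as many factors $\Db\Xi$ as factors $\D\ov\Xi$. Finally, $w$ is invariant by the
transformation law of ${\cal Y}_I$. Hence \eqref{LPOL} is invariant.

\subsection{Components and the unitary gauge}
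\label{sec:gauge}

The supersymmetry variation of $\Xi|$ is given by the first spinor derivatives of $\Xi$.
We collect these in a $4\times4$ matrix superfield $\mathsf S$, defined by
\begin{equation}
\label{S}
\delta\begin{pmatrix}\Xi\\ \ov\Xi\end{pmatrix}\Big|
=-\mathsf S\begin{pmatrix}\xi\\ \ov\xi\end{pmatrix}.
\end{equation}
On any configuration with $\Xi_\alpha|=0$, and for any real scalar superfield $T$, we have
\begin{equation}
\label{reduce}
\intD\Xi^2\,\ov\Xi^2\,T=e\,\Delta\,T|\,,\qquad \Delta=\det\mathsf S\,.
\end{equation}
To see this, note that the component expansion of \eqref{measure} consists of
$\frac e{32}(\D^2\Db^2+\Db^2\D^2)\Omega|$ and of terms with at most three spinor
derivatives of $\Omega$. For $\Omega=\Xi^2\ov\Xi^2T$, a term survives only if each of the
four spinors is differentiated. Each then carries exactly one derivative, and none is left
for $T$. The sum over the ways of distributing the derivatives is totally antisymmetric
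and gives the determinant. Its normalization follows from the flat example
$\Xi_\alpha=\theta_\alpha$.

Equation \eqref{reduce} holds to all orders in the remaining fermions. It applies in
particular to every bosonic configuration. There \eqref{dchi} shows that $\mathsf S$ is
the real-linear map $\xi\mapsto\F\xi+iv_a\sigma^a\ov\xi$, and
\begin{equation}
\label{Delta}
\F=\ex^{K/6}n_IF^I\,,\qquad v_a=\ex^{K/6}n_I\,\p_aA^I\,,\qquad
\Delta=|\F|^4-2X|\F|^2+|v^av_a|^2\,.
\end{equation}
This is the known bosonic form of the operator $(\D\Phi)^2(\Db\,\ov\Phi)^2$
\cite{KhLO,KLO}.

We next justify the use of $\Xi|=0$ as a gauge condition. We let the fields take values in
a finitely generated Grassmann algebra. The bosonic part of a configuration is what
remains when the generators are set to zero. If $\Delta\ne0$ on the bosonic part, then
$\mathsf S$ is invertible. By \eqref{S}, a local supersymmetry transformation with
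parameter $\mathsf S^{-1}(\Xi,\ov\Xi)|$ raises the order of $\Xi|$ in the generators, so
finitely many such steps give $\Xi|=0$.

We may take $\Xi|$ as one of the independent fermions. The Noether identity of local
supersymmetry expresses its field equation, contracted with $\mathsf S$, in terms of the
other field equations and their derivatives. This field equation is therefore redundant,
and \emph{wherever $\Delta\ne0$ the gauge $\Xi|=0$ can be imposed in the action without
gaining or losing solutions.}

\subsection{The total Lagrangian}
\label{sec:total}

The lowest component $w=\text{Re}(\ex^{K/6}n_If^I)$ is one real component of the vector
$\ex^{K/6}f^I$ in an orthonormal basis. We denote the other $2k-1$ components by $z$, so
that
\begin{equation}
\label{wz}
\ex^{-K/3}g_{I\ov J}f^I\ov f^{\ov J}=\ex^{-2K/3}\left(w^2+|z|^2\right).
\end{equation}
By \eqref{reduce} and the identity $s(3-3s+s^2)=1-(1-s)^3$, the new term at $\Xi|=0$ is
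\begin{equation}
e^{-1}\Lag_\text{POL}=\ex^{-2K/3}
\left\{s(1-s)^2+\left[(1-s)^3-1\right](\U+w^2)\right\}.
\end{equation}
Adding \eqref{squares}, we find
\begin{equation}
\label{total}
\begin{aligned}
e^{-1}(\Lag_0+\Lag_\text{POL})={}&e^{-1}\Lag_\text{SUGRA}-\ex^{-2K/3}\,\U
+\tfrac13\ex^{-K/3}\left(B^aB_a-|N|^2\right)\\
&+\ex^{-2K/3}\left\{|z|^2+(1-s)^2\left[s+(1-s)(\U+w^2)\right]\right\}.
\end{aligned}
\end{equation}
No derivatives of auxiliary fields occur, because the entries of $\mathsf S$ involve only
$A^I$, $F^I$, $\hat D_aA^I$, $\chi^I$ and their conjugates. All terms that contain
auxiliary fields vanish to second order at
\begin{equation}
\label{branch}
B_a=0\,,\qquad N=0\,,\qquad z=0\,,\qquad s=1\,.
\end{equation}
Every solution of \eqref{branch} therefore solves the auxiliary field equations.

It remains to show that $s=1$ can always be solved smoothly. Consider first the bosonic
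part. The condition $z=0$ fixes $u$ as a function of the scalars, while $y$ differs from
$w$ by a function of the scalars and remains free. For $y\geq\rho$ we have
$|\F|^2\geq(1+X^2)^2\geq1+2X^2$. Since $1+2X^2-2X\geq\frac12$, equation \eqref{Delta}
gives
\begin{equation}
\label{bound}
\Delta\geq|\F|^2\left(|\F|^2-2X\right)\geq\tfrac12\,,\qquad
\p_y\Delta=4y\left(|\F|^2-X\right)>0\,.
\end{equation}
On the half-line $y\geq\rho$ the function $s=(y-\rho)\Delta$ thus starts from zero and has
$\p_ys\geq\frac12$. It takes the value one exactly once. This root is simple, so it depends
smoothly on the scalars and their gradients. The fermions add to $s$ a polynomial in $y$
with nilpotent coefficients. A simple root extends uniquely under such a perturbation, and
Newton's iteration produces the extension in finitely many steps. This solution is the
liberated branch.

Near the branch we can use $(s,z,N,B_a)$ as the auxiliary variables. The Hessian of
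\eqref{total} is then that of \eqref{squares} with $w$ replaced by $s-1$, so it is
non-degenerate. By \eqref{bound} and section \ref{sec:gauge}, our gauge choice is
legitimate everywhere on the branch. Inserting \eqref{branch} in \eqref{total} leaves
$\Lag_\text{SUGRA}-e\,\ex^{-2K/3}\U$. The usual passage to the Einstein frame sends
$e\to\ex^{2K/3}e$ and preserves the condition $n_I\chi^I=0$. This proves \eqref{result}.
In particular, the bosonic sector is
\begin{equation}
\label{bos}
e^{-1}\Lag=-\tfrac12R-g_{I\ov J}\,\p_mA^I\p^m\ov A^{\ov J}
-\ex^K\left(g^{\ov JI}D_IWD_{\ov J}\ov W-3|W|^2\right)-\U\,.
\end{equation}

A continuous solution cannot leave the branch. The set of spacetime points at which its
bosonic part lies on the branch is closed. It is also open, because the auxiliary field
equations are algebraic and the Hessian is non-degenerate. On a connected spacetime this
set is therefore empty or everything.

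The same action also retains every supersymmetric vacuum of $\Lag_0$. In such a vacuum the
superfields $\Phi^I$ are constant, so $\Xi_\alpha$ vanishes as a superfield. Since
\eqref{LPOL} has no denominator, it is at least quartic in the fluctuations. The vacuum,
its spectrum and its cubic couplings are unchanged, whatever $\U$ is. These vacua have
$s=0$ and belong to a different branch.

For one multiplet, \eqref{result} is the unitary gauge Lagrangian of \cite{FKR}, now
obtained without the condition $D_AW\ne0$. For several multiplets the bosonic sectors
agree, but the fermionic sectors need not. The gauge condition ${\cal W}_\alpha|=0$ of
\cite{FKR} is non-linear in the fermions and involves $F^I$ and $\p_aA^I$. Ours is linear,
with coefficients that depend only on the scalars, so \eqref{result} has no
higher-derivative terms.

\subsection{Gaugings}

Consider now a gauged model with invariant $K$, $W$ and $\U$, and with canonical kinetic
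terms for the vector multiplets. We take all derivatives to be gauge covariant. The right
side of \eqref{squares} acquires the term
\begin{equation}
\label{Dsquare}
\tfrac12\sum_a\left(D^{(a)}+\ex^{-K/3}P^{(a)}\right)^2,
\end{equation}
where $D^{(a)}$ are the auxiliary fields of the vector multiplets and $P^{(a)}$ are the
Killing potentials, with the gauge couplings included.

If the covector field $n_I$ is invariant under the gauged isometries, nothing else
changes. The term \eqref{LPOL} is gauge invariant, and at $\Xi|=0$ it does not contain
$D^{(a)}$. We again obtain \eqref{result}, and the potential is
\begin{equation}
\label{gaugedV}
\boxed{\;
{\cal V}=\tfrac12P^{(a)}P^{(a)}
+\ex^K\left(g^{\ov JI}D_IWD_{\ov J}\ov W-3|W|^2\right)+\U\,.\;}
\end{equation}
This covers the case $D_IW\neq0$. It also covers any model on a domain of $\mathbb C^k$
in which $\Phi^1$ is neutral.

The goldstino can instead be taken from the gauge sector. Let $W^{(a)}_\alpha$ be the field
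strengths, with $\D^\alpha W^{(a)}_\alpha|=-2D^{(a)}$. Let $n^{(a)}(\Phi,\ov\Phi)$ be a
real, K\"ahler invariant unit vector that transforms in the adjoint representation. It may
be a constant vector along a $U(1)$ factor, or the direction of $P^{(a)}$ if this does not
vanish. We keep the definitions of $y$, $\Delta$ and $s$, and set
\begin{equation}
\label{Dblocks}
\begin{gathered}
\Xi_\alpha=\ex^{K/3}n^{(a)}W^{(a)}_\alpha\,,\qquad
w=\tfrac1{\sqrt2}\,n^{(a)}\left(P^{(a)}-\tfrac12\ex^{K/3}\D^\alpha W^{(a)}_\alpha\right),\\
\rho=1+|\zeta|^2\,,\qquad \zeta=-\tfrac14\D^2\Xi^2-y^2\,.
\end{gathered}
\end{equation}
Under \eqref{KW}, $W^{(a)}_\alpha$ is multiplied by $\ex^{-3\Sigma}$ and
$\D^\alpha W^{(a)}_\alpha$ by $\ex^{-2\Sigma-2\ov\Sigma}$. Thus $\Xi_\alpha$ transforms as
before and $w$ is invariant, so \eqref{LPOL} remains K\"ahler-Weyl invariant.

The component of \eqref{Dsquare} along $n^{(a)}$ is $\ex^{-2K/3}w^2$. Hence \eqref{total}
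still holds, with $z$ collecting the other components of \eqref{Dsquare} and all those of
$f^I$. On bosonic configurations $y=\ex^{K/3}n^{(a)}D^{(a)}$, the quantity $\zeta$ is
quadratic in the gauge field strengths and free of auxiliary fields, and
$\Delta=|y^2+\zeta|^2$. For $y\geq\rho$ we have
$y^2-|\zeta|\geq1+2|\zeta|^2-|\zeta|\geq\frac78$. Therefore
\begin{equation}
\Delta>\tfrac12\,,\qquad \p_y\Delta=4y\left(y^2+\text{Re}\,\zeta\right)>0\,,
\end{equation}
which replaces \eqref{bound}. The rest of section \ref{sec:total} applies unchanged. It
gives \eqref{result} and \eqref{gaugedV}, now in the gauge where the gaugino along
$n^{(a)}$ vanishes. For a $U(1)$ multiplet with neutral matter, a positive constant $\U$
reproduces the bosonic sector of \cite{ACIK} from a polynomial action. The choice
$\U\propto\ex^{2K/3}$, made in a fixed K\"ahler frame, reproduces that of \cite{CFTV}.

\section{An action with a single branch}

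The polynomial theory has other branches besides the liberated one. We now construct a
non-singular action for which every solution is liberated. The scalars range over a domain
of $\mathbb C^k$, and the index $p$ runs over $2,\dots,k$.

\subsection{The Lagrangian}

Let $L$ be any real Lorentz scalar that is polynomial in $\p_aA^I$, $\psi_a$, $\chi^p$,
$D_a\chi^p$ and their conjugates, with coefficients that are smooth functions of the
scalars. We will give an off-shell action whose solutions are, up to local supersymmetry
transformations, exactly those of
\begin{equation}
\label{target}
\boxed{\;\Lag=\Lag_\text{pure}+e\,L\,,\;}
\end{equation}
where
\begin{equation}
e^{-1}\Lag_\text{pure}=-\tfrac12R+\tfrac12\epsilon^{klmn}
\left(\ov\psi_k\ov\sigma_lD_m\psi_n-\psi_k\sigma_lD_m\ov\psi_n\right)
\end{equation}
is on-shell pure supergravity. In terms of the $2k$ real scalars $\phi^i$, one may choose
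for instance
\begin{equation}
\label{example}
L=-\tfrac12G_{ij}\,\p^a\phi^i\p_a\phi^j-{\cal V}
-\Big(m\,\psi_a\sigma^{ab}\psi_b+\tfrac i2\sum_p\chi^p\sigma^aD_a\ov\chi^p
+\text{c.c.}\Big).
\end{equation}
Here $G_{ij}(\phi)$ is any Riemannian metric, not necessarily K\"ahler, and the real
functions ${\cal V}(\phi)$ and $m(\phi)$ are independent of it and of each other.

For the construction we set
\begin{equation}
K=0\,,\qquad W=-\tfrac i2\Phi^1\,,\qquad \Xi_\alpha=\tfrac12\D_\alpha\Phi^1\,,
\end{equation}
and define $\F=y+iu$, $X$, $\Delta$ and $\mathsf S$ by \eqref{blocks} and \eqref{S}. The
lowest component of $\F$ is now $F^1$. We also introduce the component expression
\begin{equation}
\label{t}
t=L+\sum_p|F^p|^2-3|W|^2+\left(W\,\ov\psi_a\ov\sigma^{ab}\ov\psi_b+\text{c.c.}\right).
\end{equation}
Using \eqref{hatD} with $\chi^1=0$, we rewrite $t$ in terms of $A^I$, $\hat D_aA^I$, $F^p$,
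$\chi^p$, $\hat D_a\chi^p$ and $\psi_a$. All of these except $\psi_a$ are lowest components
of covariant superfields. Let ${\cal T}(\Psi)$ be the result of replacing them by those
superfields, and $\psi_a$ by a superfield $\Psi_a$. Let ${\cal T}_0$ be obtained in the same
way from the purely bosonic terms of $t$. We define
\begin{equation}
\label{LambdaPsi}
\Lambda=1+X^2\left(11+X^2+{\cal T}_0^2\right),\qquad
\begin{pmatrix}\Psi_a\\ \ov\Psi_a\end{pmatrix}
=-\frac{2y}{\Lambda}\,\text{adj}(\mathsf S)
\begin{pmatrix}\D_a\Xi\\ \D_a\ov\Xi\end{pmatrix}.
\end{equation}
The adjugate matrix $\text{adj}(\mathsf S)$ is polynomial in the entries of $\mathsf S$ and
obeys $\text{adj}(\mathsf S)\,\mathsf S=\det\mathsf S$. The off-shell Lagrangian is
\begin{equation}
\label{LUNI}
\boxed{\;
\Lag=-3\intD+\left(\intF W+\text{c.c.}\right)
+\intD\Xi^2\,\ov\Xi^2\,\frac{y}{\Lambda}\,\big({\cal T}(\Psi)-u\big)\,.\;}
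\end{equation}
Its only denominator is $\Lambda$, whose bosonic part is at least one. It is therefore
smooth on the whole off-shell field space.

\subsection{Solving the equations for the auxiliary fields}

In this subsection $s$ stands for $y\Delta/\Lambda$. At $\chi^1=0$, equation \eqref{hatD}
gives $(\D_a\Xi,\D_a\ov\Xi)|=-\frac12\mathsf S\,(\psi_a,\ov\psi_a)$, and so
$\Psi_a|=s\,\psi_a$. It follows that ${\cal T}(\Psi)|$ is a polynomial $t(s)$ with
$t(1)=t$, in which $s$ multiplies only fermionic terms. Neither its coefficients nor
$\Lambda$ depend on $F^1$. Using \eqref{reduce} and the standard expansion of the first two
terms of \eqref{LUNI}, we obtain
\begin{equation}
\label{LUNIcomp}
\begin{aligned}
e^{-1}\Lag={}&e^{-1}\Lag_\text{pure}+\tfrac13b^ab_a-\tfrac13|M+3W|^2\\
&+3|W|^2-\left(W\,\ov\psi_a\ov\sigma^{ab}\ov\psi_b+\text{c.c.}\right)+\ell\,,
\end{aligned}
\end{equation}
where the whole dependence on $F^1$ is in
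\begin{equation}
\label{ell}
\ell=u\,(1-s)+s\,t(s)\,.
\end{equation}
If $u$ and $s$ are regarded as independent, $u$ is a Lagrange multiplier that imposes
$s=1$, and hence $\Delta\neq0$. We must exclude stationary points at which this change of
variables fails. The denominator $\Lambda$ was chosen for this purpose.

The bosonic part of any solution solves the purely bosonic equations, for which
\eqref{LUNIcomp} holds without any gauge choice. There $t(s)=t={\cal T}_0$, and the
equations for $F^1$ read
\begin{equation}
\label{eom}
\p_y\ell=(t-u)\,\p_ys=0\,,\qquad \p_u\ell=1-s+(t-u)\,\p_us=0\,.
\end{equation}
With $r^2=y^2+u^2$, equation \eqref{Delta} gives
\begin{equation}
\Lambda\,\p_ys=\Delta+4y^2(r^2-X)\,,\qquad \Lambda\,\p_us=4uy\,(r^2-X)\,.
\end{equation}
We claim that
\begin{equation}
\label{claim}
\p_ys\leq0\quad\Longrightarrow\quad |s|+|(t-u)\,\p_us|<1\,.
\end{equation}
At $r=0$ both $s$ and $\p_us$ vanish, so the claim holds. If $r>0$ and $r^2>2X$, then
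$\Delta>0$ and $r^2>X$, so $\p_ys>0$. In the remaining case $0<r^2\leq2X$, and the
assumption $\p_ys\leq0$ gives
\begin{equation}
-X^2\leq r^4-2Xr^2\leq\Delta\leq4y^2(X-r^2)\leq X^2\,.
\end{equation}
We also have $|y|,|u|\leq\sqrt{2X}$, $|4uy|\leq4X$ and $|r^2-X|\leq X$. Therefore
\begin{equation}
\Lambda\big(|s|+|(t-u)\,\p_us|\big)\leq X^2\left(5\sqrt{2X}+4|t|\right)
\leq X^2\left(11+X^2+t^2\right)<\Lambda\,,
\end{equation}
where we used $5\sqrt{2X}\leq5+\frac52X\leq7+X^2$ and $4|t|\leq4+t^2$. This proves
\eqref{claim}.

By \eqref{claim}, the second equation in \eqref{eom} requires $\p_ys>0$. The system is then
equivalent to $u=t$ and $s=1$. On the line $u=t$, the function $s$ is a quintic polynomial
in $y$, so it takes the value one. By \eqref{claim} its slope is positive whenever it does
so, and hence it does so only once. Thus \eqref{eom} has exactly one solution for all
values of the other fields. The Hessian determinant there is $-(\p_ys)^2\neq0$, so the
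solution is smooth.

Every solution of \eqref{LUNI} therefore has $\Delta\ne0$ at every point. By \eqref{S}, no
solution preserves any supersymmetry, and by section \ref{sec:gauge} all solutions can be
described in the gauge $\chi^1=0$. We now restore the fermions. Near the bosonic solution
$(u,s)$ are good variables, and varying \eqref{ell} gives exactly
\begin{equation}
s=1\,,\qquad u=t(1)+t'(1)\,,\qquad \ell=t\,.
\end{equation}
Inserting \eqref{t} in \eqref{LUNIcomp}, we are left with
\begin{equation}
e^{-1}\Lag=e^{-1}\Lag_\text{pure}+L+\sum_p|F^p|^2+\tfrac13b^ab_a-\tfrac13|M+3W|^2\,.
\end{equation}
The remaining auxiliary fields have the unique values $F^p=0$, $b_a=0$ and $M=-3W$. This
gives \eqref{target} and completes the proof.

\section{A single chiral superfield}

As an example of section 3, take $K=\Phi\ov\Phi$, a constant $W=W_0\neq0$ and $n=1$. The
undeformed model has a supersymmetric anti de Sitter vacuum at $A=0$. There $D_AW=0$, so
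the term \eqref{FKRterm} cannot be used to change the vacuum energy. Choose
\begin{equation}
\U=V_0+\mu^2|A|^2-\ex^{|A|^2}\left(|A|^2-3\right)|W_0|^2\,,\qquad V_0>0\,,\quad \mu^2>0\,.
\end{equation}
On the liberated branch the scalar is canonical and its potential is $V_0+\mu^2|A|^2$. At
the de Sitter minimum $A=0$ we have $u=0$, and $s=1$ becomes $y^4(y-1)=1$. Since
$y^5-y^4-1=(y^2-y+1)(y^3-y-1)$, the auxiliary field is the real root of $F^3=F+1$. The same
action also has the supersymmetric vacuum $A=F=0$.

We now show that the unusual features of our two actions cannot be avoided with couplings
of this type. Consider
\begin{equation}
\label{class}
\Lag_0+\intD\ex^{-2K/3}\,\Xi^2\,\ov\Xi^2\,T\,,\qquad
\Xi_\alpha=\tfrac12\ex^{K/6}\D_\alpha\Phi\,,
\end{equation}
where the bosonic part of $T$ is a smooth function of $A$, $\F$, their conjugates and the
Lorentz invariants of $v_a$ and $\ov v_a$. We allow $g=K_{A\ov A}\geq0$. Both of our actions
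belong to this class when $k=1$.

Fix $A$ and take the gradient real and spacelike, or zero, so that $X\geq0$ and
$\Delta=(|\F|^2-X)^2$. After eliminating $M$ and $b_a$, the Einstein frame matter
Lagrangian is $3\ex^K|W|^2+\ell$, with \cite{KLO}
\begin{equation}
\label{slice}
\ell=g\left(|\F|^2-X\right)+\text{Re}(c\,\F)+\left(|\F|^2-X\right)^2T(\F,\ov\F,X)\,,
\qquad c=2\ex^{K/2}D_AW\,.
\end{equation}
A liberated branch gives a differentiable family $\F_*(X)$, $X\geq0$, of isolated
stationary points of $\ell$. Along this family $\ell$ is an affine function of $X$, because
the on-shell theory has two derivatives. For $g>0$ we assume that this affine function
differs from the standard one, as it does when $\U(A,\ov A)\ne0$.

\emph{If $g>0$, then $|\F_*|^2>X$ for all $X$, and the branch is not the only solution.}
On the circle $|\F|^2=X$, the last term of \eqref{slice} vanishes together with its first
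derivatives. If the branch met the circle, it would have to do so at the standard value
$\F_0=-\ov c/2g$. Both $\ell$ and ${\rm d}\ell/{\rm d}X=\p_X\ell$ would then take their
standard values, so the two affine functions would coincide. Thus $|\F_*|^2-X$ never
vanishes. It is non-negative at $X=0$, so it is always positive. On the other hand, at
$X=|\F_0|^2$ the point $\F_0$ lies on the circle and is a second stationary point.

\emph{If $T$ is polynomial, the branch is not the only solution, whatever the value of $g$.}
If $T$ vanishes identically in \eqref{slice}, there is no liberated branch. Otherwise put
$\F=\sqrt X\varphi$. As $X\to\infty$,
\begin{equation}
\ell=X^{2+j/2}\left[\left(|\varphi|^2-1\right)^2T_j(\varphi,\ov\varphi)+o(1)\right]
\end{equation}
uniformly on the disc $|\varphi|\leq1$, for some $j\geq0$ and some non-zero polynomial
$T_j$. On the boundary of the disc $\ell$ is only of order $\sqrt X$. For large $X$ the
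maximum of $|\ell|$ is therefore attained inside. It is a stationary point at which $|\ell|$
grows at least like $X^2$, so it does not lie on the liberated branch.

The first statement explains why the auxiliary field in section 3 has to grow with the
gradient. Together, the two statements show that a unique liberated branch in the class
\eqref{class} requires both $g=0$ and a non-polynomial $T$. Section 4 shows that it can
then be achieved.

\section{Discussion and outlook}

We have shown that an arbitrary scalar potential does not require a singular off-shell
action. The theories constructed here have the following properties.
\begin{itemize}
\item They contain only ordinary multiplets, with the standard off-shell transformations,
and they are smooth on the whole field space.
\item The term \eqref{LPOL} is polynomial and K\"ahler-Weyl invariant. It has a global
branch described exactly by \eqref{result}, and it keeps all supersymmetric vacua of the
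undeformed model.
\item The function $\U$ need not vanish where $D_IW$ does, and the gradients are not
restricted.
\item The action \eqref{LUNI} has a single branch, breaks supersymmetry on every solution,
and leaves the scalar metric, the potential and the gravitino mass independent.
\end{itemize}

These results have two limitations. First, the liberated branch is not a small perturbation
of the standard one, and section 5 shows that within the class \eqref{class} it cannot be.
We have treated the actions as exact classical theories. We have not studied their
stability under quantum corrections or tunnelling between branches. The inverse powers
behind the bounds of \cite{JP1,JP2} are absent from \eqref{LPOL}, but the cutoff of the
theory is a separate question which we have not addressed.

Second, a regular action does not guarantee that the gravitino propagates causally. This
has to be checked in the reduced Lagrangians \eqref{result} and \eqref{target}, and here
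the independent mass in \eqref{example} is useful. On a cosmological background with energy
density $\varepsilon$ and pressure $p$, a gravitino that does not mix with other fermions
has the longitudinal sound speed \cite{KLM,BCD}
\begin{equation}
c_s^2=\frac{(p-3m^2)^2+4\dot m^2}{(\varepsilon+3m^2)^2}\,.
\end{equation}
For any potential bounded below, a constant $m$ with ${\cal V}+3m^2>0$ gives $c_s\leq1$.

Our argument uses little more than the reduction formula \eqref{reduce} and an auxiliary
field on which $\det\mathsf S$ depends. It would be interesting to see whether it extends
to off-shell supergravities with more supersymmetry.

\end{document}
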